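# Fractional Charges of Bags and Walls from the Phase Shift at Infinite Energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We evaluate the infinite-energy term in the phase shift formula for the fermion number of the vacuum. The background is a smooth closed wall of arbitrary shape, in any odd number of space dimensions, together with arbitrary mass matrices and chiral vector potentials. The wall may reflect, transmit and mix flavors. We show that the fractional charge is the Wess–Zumino term of the scattering matrix of the wall, plus an explicit polynomial in the gauge fields. As applications we find the exact charge of the massive chiral bag in every odd dimension, the charge of a partly transparent bag, and a half-integer charge on toroidal bags.

## I. Introduction

A surface that confines fermions distorts their Dirac sea. If its boundary condition treats particles and antiparticles differently, the vacuum can carry a fractional fermion number, as it does around a soliton [1]. The standard example is the chiral bag [2], whose charge Goldstone and Jaffe found for a massless isodoublet with a hedgehog boundary condition [3].

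Farhi, Graham, Jaffe and Weigel [4], building on work of Blankenbecler and Boyanovsky [5], expressed such charges through bound states and phase shifts. Their formula assumes spherical symmetry, and it leaves the fraction in the form of a phase shift at infinite energy. That term is delicate, because the high-energy limit does not commute with the sum over partial waves. For the three-dimensional bag they evaluated it numerically.

Several related results are known. For an opaque bag in three dimensions, the Cheshire cat picture and explicit bag calculations tie the vacuum to a Wess–Zumino term [6], and we do not claim that connection as new. In one dimension, topological invariants can be read from a boundary reflection matrix [7]. Spectral flow has been computed for classes of local boundary conditions [8], and so has the variation of the η invariant with the bulk fields [9]. There is also an index theorem for walls on which a gauge field jumps [10]. Its proof in general dimension smooths the jump, which cannot change an index but can change a fractional charge.

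Here we compute the infinite-energy term in closed form, with no symmetry or adiabatic assumption. The result holds in every odd dimension, for every local self-adjoint wall condition that is Lorentz invariant along the wall. It includes transmitting walls, all homotopy classes of the wall data, and nonabelian gauge fields that jump across the wall. To our knowledge no such formula has been given before, even in three dimensions.

We set up the scattering problem in Section II and evaluate its high-energy limit in Section III. Section IV contains examples. Appendix A justifies the traces that we use, and Appendix B derives the wall condition for the squared Hamiltonian.

## II. Spectral Analysis in the Presence of a Wall

### A. The wall

Let $n=2p+1$. Let $\Omega\subset\mathbb R^n$ be a bounded open set with smooth boundary $\Sigma$, outward normal $\hat n$ and exterior $\Omega'$. We orient $\Sigma$ as the boundary of $\Omega$. Let $\sigma_1,\dots,\sigma_n$ be Hermitian $2^p\times2^p$ Clifford matrices with $\sigma_1\cdots\sigma_n=i^p$. For $N$ flavors with chiral components $(R,L)$, the Hamiltonian is

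$$
H=\begin{pmatrix}-i\sigma\cdot\nabla_R&\Phi\\ \Phi^\dagger&i\sigma\cdot\nabla_L\end{pmatrix},\qquad \nabla_{R,L}=\partial+A_{R,L}. \tag{1}
$$

The vector potentials are anti-Hermitian, with field strengths $F=dA+A^2$, and $\Phi$ is any complex $N\times N$ matrix function. These fields are smooth up to $\Sigma$ from each side and may jump across it. Outside some ball, $A=0$ and $\Phi=m>0$. We write $H_0$ for the free Hamiltonian of mass $m$ with no wall. Products of forms are wedge products.

Put $\nu=\sigma\cdot\hat n$ and $\tilde L=i\nu L$. The wall condition is

$$
\psi_+=\mathcal U\psi_-,\qquad 
\psi_+=\begin{pmatrix}R_{\rm out}\\ \tilde L_{\rm in}\end{pmatrix},\quad
\psi_-=\begin{pmatrix}R_{\rm in}\\ \tilde L_{\rm out}\end{pmatrix}, \tag{2}
$$

where $\mathcal U:\Sigma\to U(2N)$ is any smooth function. Up to constant phases, $\mathcal U$ is the reflection and transmission matrix for a fast fermion at normal incidence with $\nu=1$. The wall is transparent when $\mathcal U=1$ and opaque when $\mathcal U$ is block off-diagonal.

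Integration by parts gives

$$
\langle\phi,H\psi\rangle-\langle H\phi,\psi\rangle=i\int_\Sigma\left(\phi_+^\dagger\nu\psi_+-\phi_-^\dagger\nu\psi_-\right). \tag{3}
$$

Both $R$ and $\tilde L$ carry the same irreducible representation of the Lorentz group along the wall. An invariant local condition therefore acts only on the remaining indices, and the maximal ones that annihilate (3) are exactly those in (2). They are elliptic (Appendix B), so $H$ is self-adjoint.

### B. Phase shifts and the charge

We regulate the spectral asymmetry by

$$
Q(t)=-\tfrac12{\rm Tr}\,[f_t(H)-f_t(H_0)],\qquad f_t(\omega)={\rm sgn}(\omega)\,{\rm erfc}(\sqrt t\,|\omega|), \tag{4}
$$

with ${\rm sgn}(0)=1$, so that zero modes are empty. The charge is $Q=\lim_{t\to0}Q(t)$. This is the η-invariant definition of fermion number [11]. We will show that the limit exists.

Without partial waves, we use the total phase shift $\delta(\omega)$, which is $-\pi$ times Krein's spectral shift function. As Appendix A shows, for Schwartz functions $f$ it obeys

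$$
{\rm Tr}\,[f(H)-f(H_0)]=-\frac1\pi\int f'(\omega)\,\delta(\omega)\,d\omega . \tag{5}
$$

In the continuum, $\det S(\omega)=e^{2i\delta(\omega)}$ almost everywhere. In the gap, $\delta/\pi$ is an integer that rises by one at each bound state. Because the spectrum in the gap is discrete, we may smooth the step in $f_t$ just below zero and apply (5). We obtain $Q=[\delta(0^-)-\delta_\infty]/\pi$, that is,

$$
Q=\frac1{2\pi}\Big(\delta(m)+\delta(-m)-\pi n^>+\pi n^<-2\delta_\infty\Big), \tag{6}
$$

$$
\delta_\infty=\lim_{t\to0}\sqrt{\frac t\pi}\int_{-\infty}^\infty\delta(\omega)\,e^{-t\omega^2}d\omega. \tag{7}
$$

Here $n^>$ and $n^<$ count the levels in $[0,m)$ and $(-m,0)$, and $\delta(\pm m)$ are limits from inside the gap.

If $\delta(\omega)+\delta(-\omega)$ has a limit as $\omega\to\infty$, that limit is $2\delta_\infty$. For a spherical background, (6) is then the formula of Ref. [4], whose phase shifts have the opposite sign at negative energy. Our task is to show that $\delta_\infty$ always exists and to compute it.

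### C. Changing the background

Let $A$, $\Phi$ and $\mathcal U$ depend smoothly on $s\in[0,1]$. A dot denotes $\partial_s$, and $\Xi=\mathcal U^{-1}\dot{\mathcal U}$. Appendix A shows that

$$
Q(t)\big|_{s=1}-Q(t)\big|_{s=0}=\mathcal N+\int_0^1q(t)\,ds, \tag{8}
$$

where $\mathcal N$ is the net number of levels that cross zero downward, and

$$
q(t)=\sqrt{\frac t\pi}\left(\int{\rm tr}\,\dot H\,E_t(x,x)\,d^nx+i\int_\Sigma{\rm tr}\,\nu\,\Xi\,E_t^{--}(y,y)\right). \tag{9}
$$

Here $E_t$ is the kernel of $e^{-tH^2}$, and $E_t^{--}$ is its boundary value on the components $\psi_-$. The first term is the usual variation of the η invariant [12]. The second comes from the change in the wall condition.

## III. The Phase Shift at Infinite Energy

### A. Counting Dirac matrices

In a collar around $\Sigma$, let $y$ be the nearest point of $\Sigma$ and $r$ the signed distance, positive outside. Extend $\hat n$ and $\mathcal U$ independently of $r$. We give $R$ the coordinate $\rho=r$ and $\tilde L$ the coordinate $\rho=-r$, and define

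$$
\psi=\psi_-\quad(\rho<0),\qquad\psi=\mathcal U^{-1}\psi_+\quad(\rho>0).
$$

Pull the gauge fields back to $\Sigma$ and set $A_-={\rm diag}(A_R^{\rm in},A_L^{\rm out})$ and $A_+={\rm diag}(A_R^{\rm out},A_L^{\rm in})$. We will need the following forms on $\Sigma$:

$$
\begin{aligned}
X&=\mathcal U^{-1}d\mathcal U+\mathcal U^{-1}A_+\mathcal U-A_-,\\
F_-&=dA_-+A_-^2,\qquad F_+=\mathcal U^{-1}(dA_++A_+^2)\,\mathcal U,\\
a_-&=\dot A_-,\qquad a_+=\mathcal U^{-1}\dot A_+\mathcal U .
\end{aligned} \tag{10}
$$

Write $c(X)=\sigma_iX_i$ and $c(F)=\frac12\sigma_i\sigma_jF_{ij}$. Away from the wall,

$$
H^2=\begin{pmatrix}-\nabla_R^2-c(F_R)+\Phi\Phi^\dagger&-i\,c(\nabla\Phi)\\ i\,c(\nabla\Phi^\dagger)&-\nabla_L^2-c(F_L)+\Phi^\dagger\Phi\end{pmatrix}. \tag{11}
$$

Appendix B shows that the wall conditions for $H^2$ are continuity of $\psi$ and

$$
\partial_\rho\psi(0^+)-\partial_\rho\psi(0^-)=\big(Y-\nu\,c(X)\big)\psi(0). \tag{12}
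$$

The matrix $Y$ contains no $\sigma$. It is linear in $\Phi$, $\Phi^\dagger$, the normal components of $A$, and the mean curvature.

We use the heat kernel expansion of Seeley and Greiner [13]. It applies to a second-order elliptic system with smooth coefficients and local boundary conditions that are elliptic with a parameter off the positive real axis. It has two parts:

- On the diagonal, uniformly up to the boundary, the heat kernel is asymptotic to an interior series plus a boundary series in powers of $\epsilon=\sqrt t$. The coefficients of the boundary series decrease rapidly in $|\rho|/\epsilon$.
- The coefficients at a point are obtained by Taylor expanding the operator and the boundary conditions there, and doing perturbation theory about the constant-coefficient principal part.

The construction is local, so it applies to our collar folded at $\rho=0$. Our principal part is the free scalar Laplacian, with $\psi$ and $\partial_\rho\psi$ continuous. Every term in (9) is therefore a number times the trace of an ordered product of Taylor coefficients.

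Assign weight 0 to $\nu$, $\mathcal U$, $\Xi$ and the metric, weight 1 to $A,\dot A,\Phi,\dot\Phi,X,Y$, and weight 2 to $F$. Each derivative adds one. By scaling, a product of total weight $k$ enters $q(t)$ at order $\epsilon^{k-n}$ in the bulk and at order $\epsilon^{k-2p}$ on the wall.

We now count Dirac matrices, as in Getzler's proof of the index theorem [14]. In the variables $(R,\tilde L)$, both (11) and (12) are even in the $\sigma_i$, while $\dot H$ and $\nu\Xi$ are odd. Thus each trace contains an odd number of $\sigma$'s. The same holds in the bulk, where off-diagonal blocks occur in pairs. Such a trace vanishes unless each of $\sigma_1,\dots,\sigma_n$ occurs an odd number of times.

In the bulk, no Taylor coefficient has more $\sigma$'s than its weight, and only the undifferentiated $c(\dot A)$ and $c(F)$ have as many. Hence all divergent terms vanish. In the finite term we may replace $E_t(x,x)$ by $(4\pi t)^{-n/2}e^{t\,c(F)}$. With ${\rm tr}\,\sigma_1\cdots\sigma_n=(2i)^p$ this gives

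$$
q_{\rm bulk}=-\frac{c_p}{p!}\int_{\Omega\cup\Omega'}{\rm tr}\big(\dot A_RF_R^p-\dot A_LF_L^p\big),\qquad c_p=\Big(\frac i{2\pi}\Big)^{p+1}. \tag{13}
$$

At a point of the wall, choose oriented axes with $\nu=\sigma_n$. (For $n=1$, read $\sigma_n$ as $\nu=\pm1$, the orientation of the point.) Use coordinates $y_1,\dots,y_{2p}$ from the tangent plane, so that

$$
\nu=\sigma_n+\sum_by_bK_b+O(y^2),\qquad K_b=\sum_aK_{ab}\sigma_a,
$$

where $K_{ab}$ is the extrinsic curvature. We count only the tangential matrices $\sigma_1,\dots,\sigma_{2p}$. Again no Taylor coefficient has more of them than its weight. Among coefficients of positive weight, equality holds only for $K_b$ and for the undifferentiated tangential parts of $c(X)$, $c(F)$ and $c(\dot A)$.

A nonzero trace needs all $2p$ tangential matrices, so the wall has no divergent terms either. In the finite term, every factor must attain equality and each $\sigma_a$ must occur exactly once. We may therefore replace $\sigma_a$ by the anticommuting symbol $dy^a$, which also anticommutes with $\sigma_n$. The masses, $Y$, and all derivatives of the metric have dropped out.

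The extrinsic curvature drops out too. The remaining problem depends on $y$ only through $\nu=\sigma_n+\sum y_bK_b$. For each $b$ separately, it is invariant under $y_b\to-y_b$, $K_b\to-K_b$. At $y=0$, a product that contains $K_b$ once thus has coefficient zero. A product that contains it more than once vanishes, because $K_b$ is a scalar one-form.

### B. A scattering problem in one dimension

What is left of $H^2$ is $-\partial_y^2+h$, where

$$
h=-\partial_\rho^2-F_\pm\quad(\pm\rho>0),\qquad \partial_\rho\psi(0^+)-\partial_\rho\psi(0^-)=-\sigma_nX\psi(0). \tag{14}
$$

The insertion $\dot H$ has become $-ia_\pm$. Equation (14) describes a step and a delta function on a line. Their strengths are nilpotent, so all expansions in them terminate.

The kernel of $(h+\lambda)^{-1}$ is

$$
G_D(\rho,\rho')+e^{-\kappa_\pm|\rho|}\,J^{-1}e^{-\kappa_\pm|\rho'|},\qquad
\kappa_\pm=\sqrt{\lambda-F_\pm},\quad J=\kappa_++\kappa_--\sigma_nX. \tag{15}
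$$

Here $G_D$ is the Dirichlet Green's function of the two half-lines, and each exponential uses the $\kappa$ of its own side. Since $\partial_\rho G_D$ jumps by $e^{-\kappa_\pm|\rho'|}$ at $\rho=0$, the expression (15) satisfies (14). Put $M=(\kappa_++\kappa_-)^{-1}$. Because $\sigma_n$ commutes with $M$ and anticommutes with $X$,

$$
J^{-1}=(1+\sigma_nMX)\big(1+(MX)^2\big)^{-1}M. \tag{16}
$$

We need the coefficient of $\sigma_n\,dy^1\cdots dy^{2p}$ in (9). The second term of (9) involves $i\sigma_n\Xi J^{-1}$. In the first term, neither $G_D$ nor the interior series that we must subtract contains $\sigma_n$, so they do not contribute. The rest integrates over $\rho$ to $-i\,{\rm tr}\,(Z_++Z_-)J^{-1}$, where

$$
Z_\pm=\int_0^\infty e^{-\kappa_\pm\rho}\,a_\pm\,e^{-\kappa_\pm\rho}\,d\rho. \tag{17}
$$

The part of degree $2p$ in both terms is proportional to $\lambda^{-p-1/2}$, whose inverse Laplace transform is $t^{p-1/2}\,4^pp!/\big(\sqrt\pi\,(2p)!\big)$. We multiply by $\sqrt{t/\pi}$, by the tangential heat kernel $(4\pi t)^{-p}$, and by the spin trace $(2i)^p$. The result is

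$$
q(t)=q_{\rm bulk}+\int_\Sigma W+O(\sqrt t), \tag{18}
$$

uniformly in $s$, with

$$
W=c_p\,\frac{2^{2p+1}p!}{(2p)!}\;{\rm tr}\Big[\big(\Xi+(Z_++Z_-)MX\big)\big(1+(MX)^2\big)^{-1}M\Big]_{2p}. \tag{19}
$$

In (19) we set $\lambda=1$, take the trace over the $2N$ wall indices, and keep the form of degree $2p$.

In three dimensions $M=\frac12+\frac18(F_++F_-)$, and

$$
W=-\frac1{8\pi^2}{\rm tr}\big[\Xi\,(F_++F_--X^2)+(a_++a_-)X\big]. \tag{20}
$$

As a check, take an infinitesimal chiral rotation $v$ of $R$ inside $\Omega$, which leaves the spectrum fixed. Then $\dot A_R=\nabla v$ and $\Xi=v$, and (13) gives $\frac1{4\pi^2}\int_\Sigma{\rm tr}\,vF_-$. Using $F_+=F_-+\nabla X+X^2$ and integrating by parts, we find that (20) cancels it.

In general, (19) differs from the form obtained by interpolating the gauge field linearly across a thin layer. For $n=7$ that procedure gives equal weights to ${\rm tr}\,\Xi F_+F_+F_-$ and ${\rm tr}\,\Xi F_+F_-F_+$. The coefficients of these two products in $M$ are $1/64$ and $1/128$.

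### C. The Wess–Zumino term

We now integrate (18), writing $\equiv$ for equality modulo integers. Since $\Phi$ does not appear, moving it linearly to $m$ changes $Q$ only by an integer. Turning on the gauge fields along the path $sA$ at fixed $\mathcal U$ contributes

$$
C[A,\mathcal U]=\int_0^1ds\,\Big(q_{\rm bulk}+\int_\Sigma W\Big)_{A\to sA,\ \dot A=A,\ \Xi=0}. \tag{21}
$$

This is the integral of a polynomial in the gauge fields and their derivatives.

When $A=0$ we have $M=\frac12$ and $X=\mathcal U^{-1}d\mathcal U$. By (19), a path of walls $\mathcal U_s$ then contributes $\int_{[0,1]\times\Sigma}w(\mathcal U_s)$, where

$$
w(g)=(-1)^pc_p\,\frac{p!}{n!}\,{\rm tr}\,(g^{-1}dg)^n \tag{22}
$$

is the Wess–Zumino form [15]. For $n=3$ it is ${\rm tr}(g^{-1}dg)^3/24\pi^2$.

A wall need not be deformable to the transparent one, so we need a starting point in each homotopy class. Let $g_1$ be a smooth unitary function on $\bar\Omega$, and take the wall $R_{\rm out}=g_1R_{\rm in}$ with $L$ continuous. Replacing $R$ by $g_1R$ inside makes the wall transparent and produces the gauge field $b=g_1dg_1^{-1}$ there.

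Turn this field on along $sb$, for which $F=(s^2-s)b^2$. The form $W$ vanishes: for $p\geq1$ it is a multiple of ${\rm tr}\,b^{2p}=0$, and for $p=0$ it involves only $\Xi=0$. Using $\int_0^1s^p(1-s)^pds=p!^2/n!$ in (13), we find

$$
Q\equiv\int_\Omega w(g_1).
$$

In the same way, let $g_2$ be unitary on $\bar\Omega'$ and equal to 1 far away. The wall $g_2R_{\rm out}=R_{\rm in}$ has $Q\equiv\int_{\Omega'}w(g_2)$.

These two kinds of wall suffice. We may add free flavors, replacing $\mathcal U$ by $\mathcal U\oplus1$, without changing $Q(t)$. Use $\mathcal U$ to glue trivial bundles over the two sides of $\Sigma$ in $S^n=\mathbb R^n\cup\{\infty\}$. By Bott periodicity, every complex vector bundle on an odd-dimensional sphere is stably trivial. Hence $\mathcal U\oplus1=g_2^{-1}g_1$ on $\Sigma$ for some $g_1,g_2$ as above. After adding more flavors, a rotation between blocks gives a path $\mathcal U_s$ from $g_1\oplus g_2^{-1}\oplus1$ to $\mathcal U\oplus1$. For any such data we define

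$$
\Gamma[\mathcal U]=\int_\Omega w(g_1)+\int_{\Omega'}w(g_2)+\int_{[0,1]\times\Sigma}w(\mathcal U_s). \tag{23}
$$

If $\mathcal U$ extends over $\Omega$, we may simply take $\Gamma=\int_\Omega w(\mathcal U)$.

We have now reached an arbitrary background from the free one, where $Q(t)=0$. By (8) and (18), every step changes $Q(t)$ by an amount that converges as $t\to0$. This proves the central result of the paper: *for every background of the form (1) and (2), the limits $Q$ and $\delta_\infty$ exist, and*

$$
\boxed{\;Q\equiv-\frac{\delta_\infty}{\pi}\equiv\Gamma[\mathcal U]+C[A,\mathcal U]\pmod 1.\;} \tag{24}
$$

The fraction is independent of the masses and of the curvature of the wall. The integer part follows by counting levels in (8).

Equation (24) also shows that $\Gamma$ is independent, modulo 1, of the choices in (23). It is defined for unitary functions of any size, is additive under $\oplus$, and changes sign under inversion. It is unchanged by constant unitary factors, because $(\mathcal U^{-1}d\mathcal U)^{2p}$ and $(d\mathcal U\,\mathcal U^{-1})^{2p}$ integrate to zero over $\Sigma$.

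In three dimensions, (13) and (20) give

$$
\begin{aligned}
C={}&\frac1{8\pi^2}\int_{\Omega\cup\Omega'}{\rm tr}\Big[A_RdA_R+\tfrac23A_R^3-A_LdA_L-\tfrac23A_L^3\Big]\\
&-\frac1{8\pi^2}\int_\Sigma{\rm tr}\Big[A_-\mathcal U^{-1}d\mathcal U+A_+d\mathcal U\,\mathcal U^{-1}+A_-\mathcal U^{-1}A_+\mathcal U\Big].
\end{aligned} \tag{25}
$$

## IV. Fractional Charges

### A. Opaque bags and the integer part

Chiral bag conditions on the two sides of $\Sigma$ read

$$
R_{\rm in}=i\nu UL_{\rm in},\qquad R_{\rm out}=-i\nu VL_{\rm out},\qquad
\mathcal U=\begin{pmatrix}0&-V\\U^{-1}&0\end{pmatrix}, \tag{26}
$$

with $U,V:\Sigma\to U(N)$. The two regions decouple, and $Q=Q_{\rm in}+Q_{\rm out}$, where we assign the subtraction of $H_0$ to the exterior.

Suppose that $A_R=A_L$ and that $(R,L)$ is a zero mode inside. Take the real part of the inner product of $H(R,L)=0$ with $(L,R)$. Integration by parts gives

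$$
0=\int_\Sigma L^\dagger({\rm Re}\,U)L+\int_\Omega\big[L^\dagger({\rm Re}\,\Phi)L+R^\dagger({\rm Re}\,\Phi)R\big], \tag{27}
$$

where Re denotes the Hermitian part. So there is no zero mode if ${\rm Re}\,U\ge0$ and ${\rm Re}\,\Phi>0$. There is also none if ${\rm Re}\,U>0$ and ${\rm Re}\,\Phi\ge0$, since the mode then vanishes on $\Sigma$, and hence everywhere by unique continuation. The exterior obeys the same identity with $V$ in place of $U$.

Now take $A=0$, $\Phi=m$ and $U=1$ or $V=1$ in one region. That region has no zero modes and is invariant under charge conjugation, so its charge is zero. Applying (24) to the other region gives, for arbitrary fields,

$$
Q_{\rm in}\equiv-\Gamma[U]+C_{\rm in},\qquad Q_{\rm out}\equiv\Gamma[V]+C_{\rm out}. \tag{28}
$$

Here $C_{\rm in}$ and $C_{\rm out}$ are (21) with only the interior or only the exterior gauge fields kept.

If $A_R=A_L$ and either positivity condition holds, we also obtain the integer. Write $U=e^{i\Theta}$ with $\|\Theta\|\le\pi/2$. First move the mass linearly from $m$ to $\Phi$, then turn on $\Theta$, and then $A$. By (27), no level reaches zero along the way. Therefore

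$$
Q_{\rm in}=-\int_{[0,1]\times\Sigma}w(e^{is\Theta})+C_{\rm in} \tag{29}
$$

exactly. The same holds outside, with the sign of the first term reversed.

### B. The hedgehog in any odd dimension

Take $A=0$, $\Phi=m$, $N=2^p$ and $U=e^{i\theta\,\tau\cdot\hat n}$, where the $\tau_i$ are a flavor copy of the $\sigma_i$. The matrices $x_0+i\tau\cdot x$ with $x_0^2+x^2=1$ form a sphere $S^n$. Its rotations act by constant left and right multiplications, so $w$ is a multiple of its volume form. Evaluating (22) at $x=0$ gives the multiple

$$
(-1)^{p+1}\frac{p!}{2\pi^{p+1}}=\frac{(-1)^{p+1}}{{\rm vol}\,S^n}.
$$

The Gauss map of $\Sigma$ has degree $\chi/2$, where $\chi$ is the Euler characteristic of $\Sigma$. Equation (29) becomes

$$
Q_{\rm in}=(-1)^p\,\frac\chi2\,\gamma_p(\theta),\qquad
\gamma_p(\theta)=\frac{\int_0^\theta\sin^{2p}u\,du}{\int_0^\pi\sin^{2p}u\,du}. \tag{30}
$$

This is exact for every shape when $m>0$ and $|\theta|\le\pi/2$, and also for a massless interior when $|\theta|<\pi/2$. For other $\theta$ it holds modulo 1. A ball in one, three and five dimensions has, respectively,

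$$
\frac\theta\pi,\qquad-\frac1\pi(\theta-\sin\theta\cos\theta),\qquad\frac1\pi\Big(\theta-\sin\theta\cos\theta-\frac23\sin^3\theta\cos\theta\Big).
$$

The second is the result of Ref. [3]. The exterior problem of Ref. [4] has $V=e^{-i\theta\tau\cdot\hat r}$, up to an overall sign that does not affect $\Gamma$. Thus $Q_{\rm out}\equiv-(\theta-\sin\theta\cos\theta)/\pi$ for every $m>0$, in agreement with the numerical result reported there.

### C. A partly transparent bag in three dimensions

For $n=3$ the Polyakov–Wiegmann identity [16] states that

$$
w(gg')=w(g)+w(g')-\frac1{8\pi^2}\,d\,{\rm tr}\big(g^{-1}dg\,dg'g'^{-1}\big).
$$

Applied to the rotation that connects $g'\oplus g$ with $gg'\oplus1$, it gives

$$
\Gamma[gg']\equiv\Gamma[g]+\Gamma[g']-\frac1{8\pi^2}\int_\Sigma{\rm tr}\big(g^{-1}dg\,dg'g'^{-1}\big). \tag{31}
$$

Let $A=0$, and open the wall (26) to a constant transmission probability $T$ at normal incidence:

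$$
\mathcal U=\begin{pmatrix}1&0\\0&U^{-1}\end{pmatrix}\begin{pmatrix}\sqrt T&-\sqrt{1-T}\\ \sqrt{1-T}&\sqrt T\end{pmatrix}\begin{pmatrix}1&0\\0&V\end{pmatrix}.
$$

Equations (24) and (31) give

$$
Q\equiv\Gamma[V]-\Gamma[U]+\frac T{8\pi^2}\int_\Sigma{\rm tr}\big(dU\,U^{-1}dV\,V^{-1}\big). \tag{32}
$$

Apart from level crossings, the charge is therefore linear in the transmission probability. For hedgehogs $U$ and $V$ with angles $\theta_1$ and $\theta_2$, the value at $T=1$ is $\Gamma[U^{-1}V]$. By continuity in the angles this fixes the integral in (32), and

$$
Q\equiv\frac\chi2\Big[(1-T)\big(\gamma_1(\theta_2)-\gamma_1(\theta_1)\big)+T\,\gamma_1(\theta_2-\theta_1)\Big]. \tag{33}
$$

### D. Half-integer charge on a torus

Take one flavor in three dimensions, with $A=0$. Then $w$ vanishes identically, but the charge need not be an integer.

Let $\Omega$ be a solid torus, possibly knotted. Let the phase $U$ wind $k$ times around the cycle that bounds outside, and $l$ times around the cycle that bounds inside. Then $U=g_2^{-1}g_1$, where the phase $g_1$ extends inside and carries the winding $k$, and the phase $g_2^{-1}$ extends outside and carries the winding $l$. Both have $\Gamma\equiv0$. The integral in (31) is $\pm4\pi^2kl$, so

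$$
Q_{\rm in}\equiv\frac{kl}2 . \tag{34}
$$

This is an instance of the spin-dependent part of a Wess–Zumino term [17].

The map $(R,L)\mapsto(\sigma_2L^*,-\sigma_2R^*)$ preserves the boundary condition and reverses the energy, for any $U$ and any complex $\Phi$. Hence $Q_{\rm in}$ is $-\frac12$ times the number of zero modes. When $k$ and $l$ are both odd, the bag has an exact zero mode, whatever its size, shape or mass profile.

## V. Conclusions

For walls that are Lorentz invariant along their surface, the phase shift at infinite energy can be computed in closed form. Counting Dirac matrices removes the masses and the curvature, and leaves a one-dimensional problem whose solution is (19). The fractional charge then follows from (24) without solving the Dirac equation.

We have assumed an odd dimension, a smooth wall and no electrostatic potential. An electrostatic potential spoils the counting in Section III and brings back the question of a gauge-invariant regulator studied in Ref. [4]. We have proved convergence of the average (7). A sharp energy cutoff gives the same value whenever it converges, but we have not shown when that happens.

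## Appendix A: Traces and Their Variation

Let a ball of radius $r_0$ contain $\Sigma$ and the supports of $A$ and $\Phi-m$. The probability current is bounded by the density, and by (2) its normal component is continuous across $\Sigma$. Hence $e^{i\tau H}$ propagates with speed at most one.

Suppose that the Fourier transform of $f$ is supported in $[-\ell,\ell]$, and let $P$ project on the ball of radius $r_0+\ell$. Then

$$
f(H)-f(H_0)=P\,[f(H)-f(H_0)]\,P.
$$

Moreover, $Pf(H)P$ is unchanged if $\mathbb R^n$ is replaced by a flat torus of side $4(r_0+\ell)$.

By elliptic regularity and the Sobolev inequality, $(H+i)^{-p-1}$ maps $L^2$ into bounded functions that are continuous up to $\Sigma$ from each side. Put $\|f\|_*=\sup(1+|\omega|)^{n+1}|f(\omega)|$. It follows that the kernel of $f(H)$ is bounded by a constant times $\|f\|_*$, and that

$$
\|Pf(H)P\|_{\rm tr}\le{\rm const}\,(1+\ell)^n\|f\|_*. \tag{A1}
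$$

Now suppose that $f$ and all its derivatives have finite $\|\cdot\|_*$. A dyadic partition of its Fourier transform gives $f=\sum_j\varphi_j$, with $\ell=2^j$ and with $\|\varphi_j\|_*$ decreasing faster than any power of $2^{-j}$. By (A1), $f(H)-f(H_0)$ is trace class, and its trace is a convergent sum of traces on tori.

Three consequences follow. The essential spectrum of $H$ is $|\omega|\ge m$. The trace is invariant under chiral rotations that equal 1 far away. And the heat kernel in the ball differs from that on a fixed torus by $O(t^\infty)$, so the expansion of Ref. [13] applies. The number of levels in the gap is finite by Neumann bracketing, since $H^2=-\partial^2+m^2$ outside the ball.

Next take $f=(\phi-i)^{-1}$, with the increasing function $\phi(\omega)=\omega^{n+2}+\omega$. The resolvents of $\phi(H)$ and $\phi(H_0)$ then differ by a trace class operator. For such a pair, the theorems of Krein and Birman–Krein [18] supply a spectral shift function $\xi$. It is integer valued in gaps and satisfies the trace formula and $\det S=e^{-2\pi i\xi}$. The invariance principle transfers these statements to $H$ and $H_0$, which gives (5).

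To derive (8), we first work on a torus, near $s=s_0$. Let $\zeta(\rho)$ be a cutoff supported in the collar and equal to 1 near $\rho=0$. Let $O_s$ multiply $\psi_+$ by $\mathcal U_{s_0+(s-s_0)\zeta}\,\mathcal U_{s_0}^{-1}$, with each component weighted by the square root of its volume element. This operator is unitary and maps the domain of $H_{s_0}$ onto that of $H_s$. The family $O_s^{-1}H_sO_s$ has a fixed domain, so at $s_0$

$$
\partial_s{\rm Tr}\,f(H)=\sum_jf'(\omega_j)\Big(\langle\psi_j,\dot H\psi_j\rangle+\langle\psi_j,H\dot O\psi_j\rangle-\langle H\psi_j,\dot O\psi_j\rangle\Big),
$$

where $\psi_j$ are the eigenfunctions. By (3), the last two terms equal $i\int_\Sigma\psi_{j-}^\dagger\nu\,\Xi\,\psi_{j-}$. Summing the dyadic pieces, we obtain on $\mathbb R^n$, for every Schwartz function $f$,

$$
\partial_s{\rm Tr}\,[f(H)-f(H_0)]=\int{\rm tr}\,\dot H\,f'(H)(x,x)\,d^nx+i\int_\Sigma{\rm tr}\,\nu\,\Xi\,f'(H)^{--}(y,y). \tag{A2}
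$$

Finally, choose an interval $I\subset(-m,0)$ that is free of spectrum for $s$ near $s_0$. Let $e(\omega)$ be smooth, equal to $-1$ to the left of $I$ and to $1$ to its right. We split

$$
f_t=\big[e-{\rm erf}(\sqrt t\,\omega)\big]+\big[{\rm sgn}-e\big].
$$

The first bracket is a Schwartz function whose derivative on the spectrum is $-2\sqrt{t/\pi}\,e^{-t\omega^2}$. By (A2) it produces $q(t)$. The second contributes to $Q(t)$ the number of negative levels above $I$, which changes only when a level crosses zero. Covering $[0,1]$ by finitely many such neighborhoods of $s_0$ proves (8).

## Appendix B: Wall Condition for the Squared Hamiltonian

On $\Sigma$, write $\sigma\cdot\nabla=\nu\nabla_{\hat n}+D$, where $D$ contains the tangential derivatives. Because $K_{ab}$ is symmetric,

$$
D\nu+\nu D=K,\qquad K=\sum_aK_{aa}.
$$

Substituting $L=-i\nu\tilde L$ in (1), we find

$$
\begin{aligned}
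(H\psi)_R&=-i\nu\big[\nabla_{\hat n}R+\nu DR+\Phi\tilde L\big],\\
i\nu(H\psi)_L&=-i\nu\big[-\nabla_{\hat n}\tilde L+\nu D\tilde L-K\tilde L-\Phi^\dagger R\big].
\end{aligned} \tag{B1}
$$

The first term in each bracket is $\nabla_\rho$.

The domain of $H^2$ requires both $\psi$ and $H\psi$ to obey (2). The first requirement gives

$$
\mathcal U^{-1}D\psi_+-D\psi_-=c(X)\psi_-.
$$

The tangential derivatives therefore cancel in the second requirement, leaving the term $\nu\,c(X)$. The other undifferentiated terms in the brackets of (B1) contain no $\sigma$, and we collect them in $Y$. This is (12).

To check ellipticity, freeze the coefficients at a point of $\Sigma$ and keep the principal parts. In terms of the unfolded field $\psi$, the problem for $H$ is the free Weyl equation with $\psi$ continuous. The problem for $H^2$ is that of the free Laplacian with $\psi$ and $\partial_\rho\psi$ continuous. At fixed tangential momentum, and at fixed spectral parameter in the second case, each is a constant-coefficient equation on the whole line. Such an equation has no nonzero solution that decays in both directions. Thus (2) is elliptic, and the conditions for $H^2$ are elliptic with a parameter.
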